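# The small sphere limit of the Wang–Yau energy from the mass aspect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Yau evaluated the Wang–Yau energy of small cuts of a light cone, both with matter and in vacuum. We give a short proof of their theorems. We compare each cut with its isometric copy in the light cone of Minkowski space. The energy then becomes a moment of the mass aspect function plus an explicit quadratic expression. One transport equation shows that the moment gives the stress-energy tensor or, in vacuum, the Bel–Robinson tensor. Completing a square gives the remaining term.

## 1. The theorems

Let $(N,g)$ be a smooth spacetime with Einstein tensor $G=8\pi\mathcal T$. Fix $p\in N$ and an orthonormal frame $e_0,\dots,e_3$ at $p$, with $e_0$ future timelike. This identifies $T_pN$ with $\mathbb R^{3,1}$. For $x\in S^2$ put $\ell=(1,x)$, and let
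$$\Sigma_r=\{\exp_p(r\ell):x\in S^2\}.$$
An *observer* is a future unit timelike vector $T=(a^0,a)\in\mathbb H^3$. We write $E(\Sigma_r,X,T)$ for the Wang–Yau energy with respect to $T$ and an isometric embedding $X:\Sigma_r\to\mathbb R^{3,1}$.

**Theorem A.**

1. Let $X_r$ be the isometric embedding of $\Sigma_r$ in $\mathbb R^3$, positioned so that $X_r/r\to x$. For every observer $T$,
$$\lim_{r\to0}r^{-3}E(\Sigma_r,X_r,T)=\tfrac{4\pi}3\,\mathcal T(e_0,T).$$
2. Suppose $\mathcal T(e_0,\cdot)$ is dual to a timelike vector $V$, and $\mathcal T(e_0,e_0)>0$. For small $r$ there are pairs $(X_r,T(r))$ that locally minimize the energy of $\Sigma_r$, and
$$\lim_{r\to0}r^{-3}E(\Sigma_r,X_r,T(r))=\tfrac{4\pi}3\sqrt{-\langle V,V\rangle}.$$

The sign condition in (2) is implicit in [1] and follows from the dominant energy condition. With the other sign, $\mathcal T(e_0,\cdot)$ is negative on $\mathbb H^3$ and has no local minimum.

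Let $W$ be the Weyl tensor at $p$ and put $D_{ij}=W_{0i0j}$. The Bel–Robinson tensor
$$Q_{\mu\nu\alpha\beta}=W^\rho{}_\mu{}^\sigma{}_\alpha W_{\rho\nu\sigma\beta}+W^\rho{}_\mu{}^\sigma{}_\beta W_{\rho\nu\sigma\alpha}-\tfrac12g_{\mu\nu}W_\alpha{}^{\rho\sigma\tau}W_{\beta\rho\sigma\tau}$$
is totally symmetric and trace-free. Let $\mathcal P$ be the set of families $(X_r,T(r))$ with power series expansions, convergent or merely asymptotic, of the form
$$X_r^0=\sum_{j\ge2}r^jX^0_{(j)},\qquad X_r^i=rx^i+\sum_{j\ge3}r^jX^i_{(j)},\qquad T(r)=\sum_{j\ge0}r^jT_{(j)}.$$

**Theorem B.** Suppose $\mathcal T=0$ near $p$, and put
$$e(T)=\frac1{90}\Big[Q(e_0,e_0,e_0,T)+\frac{|D|^2}{2a^0}\Big].$$

1. For each observer $T$ there is a family $(X_r(T),T)\in\mathcal P$, given in (17), that solves the leading order term of the optimal embedding equation. It satisfies $\lim r^{-5}E(\Sigma_r,X_r(T),T)=e(T)$.
2. Suppose $Q(e_0,e_0,e_0,\cdot)$ is dual to a timelike vector. Then $e$ has a unique minimizer in $\mathbb H^3$, and
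$$\inf_{\mathcal P}\ \lim_{r\to0}r^{-5}E(\Sigma_r,X_r,T(r))=\min_{\mathbb H^3}e.$$
3. Under the same hypothesis, for small $r$ there are pairs that locally minimize the energy of $\Sigma_r$ and satisfy $r^{-5}E\to\min e$.

### Previous work

Theorems A, B(1) and B(2) are Theorems 1.1 and 1.2 of Chen, Wang and Yau [1]. Earlier small sphere limits along light cones were found by Horowitz–Schmidt [7], Brown–Lau–York [8] and Yu [9], for other energies.

The proof in [1] expands the physical and reference mean curvatures and connection forms to relative order $r^4$. This involves two covariant derivatives of the Weyl tensor. It then evaluates three integrals separately and collects terms. It also uses limit computations from [8, 9], and it obtains minimizers from the formal power series iteration of [2]. I know of no other proof. Chen's extension to an anti-de Sitter reference [6] follows the same scheme.

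### What is new

The proof below rests on one comparison identity, (6), and one transport equation, (10). It needs only the first curvature term of the metric. No derivative of the curvature appears, no reference mean curvature is expanded to higher order, and no earlier limit computation is used.

The proof also separates the two terms of $e(T)$: the first is the moment of the mass aspect, and the second is the minimum of a quadratic expression. The minimizers in A(2) and B(3) are exact rather than formal.

Several ingredients are known. The light cone reference comes from [8]. The mass aspect and its transport equation come from Christodoulou–Klainerman [10], and the boost-invariant form used here is Roesch's flux function [11]. Comparing the energy of a surface with that of a Minkowski copy is an idea of [3]. Exact critical points were obtained from the implicit function theorem, in another setting, in [12].

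## 2. Standard facts

Let $\Sigma$ be a spacelike sphere with metric $\sigma$, Gauss curvature $K$ and spacelike mean curvature vector $H$. Put $h=|H|$ and $\nu=-H/h$. Let $n$ be the future unit normal orthogonal to $\nu$, and let $\alpha=\langle\bar\nabla\nu,n\rangle$, where $\bar\nabla$ is the spacetime connection. We call $(\sigma,h,\alpha)$ the *data* of $\Sigma$.

The energy depends on $(X,T)$ only through the time function $\tau=-\langle X,T\rangle$, modulo constants. The projection of $X$ to $T^\perp$ has metric $\hat\sigma=\sigma+d\tau^2$. In this paper it is always strictly convex, with second fundamental form $\hat b$ and mean curvature $\hat H$. By definition [4, 5], $8\pi E=F(\tau)$, where
$$F(\tau)=\int\hat H\,dA_{\hat\sigma}-\int\big[\Phi-\alpha(\nabla\tau)\big]dA_\sigma,$$
$$\Phi=h\sqrt{1+|\nabla\tau|^2}\cosh\vartheta+\vartheta\,\Delta\tau,\qquad \sinh\vartheta=\frac{-\Delta\tau}{h\sqrt{1+|\nabla\tau|^2}}.$$
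This value of $\vartheta$ makes $\Phi$ stationary in $\vartheta$, so
$$h\,\partial_h\Phi=\sqrt{h^2(1+|\nabla\tau|^2)+(\Delta\tau)^2}.\tag{1}$$

Let $\tilde\sigma$ be the round metric, and let $\int_{S^2}$ denote integration with its area form. Define the gradient $\mathcal E$ by $F'(\tau)u=\int_{S^2}u\,\mathcal E(\tau)$. We use four general facts.

**(F1) First variation** [5, Prop. 6.2]. We have
$$\mathcal E\,dA_{\tilde\sigma}=\Big[-\frac{\langle\hat H\hat\sigma-\hat b,\nabla^2\tau\rangle_{\hat\sigma}}{\sqrt{1+|\nabla\tau|^2}}+\operatorname{div}\Big(\frac{h\cosh\vartheta\,\nabla\tau}{\sqrt{1+|\nabla\tau|^2}}-\nabla\vartheta-\alpha\Big)\Big]dA_\sigma.$$
The *optimal embedding equation* is $\mathcal E=0$.

**(F2) Minkowski surfaces** [5, Prop. 3.1], [2, eq. (4.2)]. If the data are those of a surface $X$ in $\mathbb R^{3,1}$, then $F=0$ and $\mathcal E=0$ at $\tau=-\langle X,T\rangle$.

**(F3) Weyl's problem** [13, 14]. For $k\ge3$, a positively curved $C^{k,1/2}$ metric on $S^2$ has a $C^{k,1/2}$ isometric embedding in $\mathbb R^3$, unique up to isometries of $\mathbb R^3$. Near a smooth metric, the embedding can be chosen to depend smoothly on the metric in these norms. The Appendix proves this last statement.

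Consequently, near a smooth $\tau$, both $F\in\mathbb R$ and $\mathcal E\in C^{0,1/2}$ depend smoothly on $\tau\in C^{4,1/2}$ and on the data. We write $\|\cdot\|$ for the $C^{4,1/2}$ norm. Local minimality refers to this norm.

**(F4) Uniformization.** A metric near $\tilde\sigma$ can be written as $\Omega^2\psi^*\tilde\sigma$, where the function $\Omega$ and the diffeomorphism $\psi$ depend smoothly on the metric and equal $(1,\mathrm{id})$ at $\tilde\sigma$. The smooth dependence follows from the implicit function theorem, since $(\phi,V)\mapsto2\phi\tilde\sigma+\mathrm{Lie}_V\tilde\sigma$ is onto on $S^2$.

**The mass aspect.** Define
$$\mu=K-\tfrac14h^2-\operatorname{div}(\alpha+d\log h).$$
Take null normals $L=\lambda(n+\nu)$ and $\underline L=\lambda^{-1}(n-\nu)$, with $\lambda>0$. Let $\chi=\langle\bar\nabla L,\cdot\rangle$ and $\underline\chi=\langle\bar\nabla\underline L,\cdot\rangle$ have traces $\theta$ and $\underline\theta$, and let $\zeta=\frac12\langle\bar\nabla L,\underline L\rangle$. Then $\theta=\lambda h$, $\underline\theta=-h/\lambda$ and $\zeta=\alpha-d\log\lambda$. Hence
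$$h^2=-\theta\underline\theta,\qquad\alpha+d\log h=\zeta+d\log\theta.\tag{2}$$

## 3. Comparison with the Minkowski light cone

In normal coordinates $y$, rescaling lengths by $1/r$ turns $\Sigma_r$ into the fixed sphere $\{y=\ell\}$ in the metric $g_{\mu\nu}(ry)$. The rescaled data $(\sigma_r,h_r,\alpha_r)$ are therefore smooth in $(r,x)$ across $r=0$, and they equal $(\tilde\sigma,2,0)+O(r^2)$. In particular, their expansions may be differentiated. Let $F_r$ and $\mathcal E_r$ be the functional and gradient of these data. Then
$$E(\Sigma_r,X,T)=\frac r{8\pi}F_r\big(-\langle X,T\rangle/r\big).$$

Write $\sigma_r=\Omega_r^2\psi_r^*\tilde\sigma$ using (F4). Then
$$X_r^*=\Omega_r\,(1,\psi_r)=\ell+O(r^2)$$
embeds $\sigma_r$ isometrically in the light cone of $\mathbb R^{3,1}$. Let $(\sigma_r,h_*,\alpha_*)$ be its data, and define $\omega$, $\tau_{r,T}$ and $t$ by
$$w=\log(h_*/h_r)=r^2\omega+O(r^3),$$
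$$\tau_{r,T}=-\langle X_r^*,T\rangle=t+O(r^2),\qquad t=a^0-a\cdot x.$$
On the round sphere define
$$P=\Delta(\Delta+2),\qquad\mathcal Lu=t\Delta u-2\nabla t\cdot\nabla u+2a^0u,$$
and let $\mathcal L^\dagger$ be the adjoint of $\mathcal L$. The operator $P$ is nonnegative. Its kernel consists of the spherical harmonics of degree at most 1.

**Proposition 1.** Let $\mu$ be the mass aspect of the unscaled surface $\Sigma_r$. For small $r$ and $\|u\|$, locally uniformly in $T$,
$$\begin{aligned}F_r(\tau_{r,T}+u)={}&\int_{\Sigma_r}\mu\,(\tau_{r,T}+u)+\frac1{a^0}\int_{S^2}\Big[r^4\omega^2t^2-r^2\omega\,\mathcal Lu+\tfrac14uPu\Big]\\&+O\big(r^5+r^3\|u\|+r\|u\|^2+\|u\|^3\big),\end{aligned}\tag{3}$$
$$\mathcal E_r(\tau_{r,T}+u)=r^2\mu+\frac1{a^0}\Big[\tfrac12Pu-r^2\mathcal L^\dagger\omega\Big]+O\big(r^3+r\|u\|+\|u\|^2\big).\tag{4}$$

*Proof.* We work with the rescaled data. The measure $\mu\,dA$ is scale invariant.

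*Step 1: the cone.* The position vector $L=X^*_r$ is a null normal with $\chi=\sigma_r$, $\theta=2$ and $\zeta=0$. The Gauss equation $2K=-\theta\underline\theta+\chi\cdot\underline\chi$ gives $\underline\theta=-2K$. By (2),
$$h_*^2=4K,\qquad\alpha_*=-d\log h_*,\qquad X^*_r=\frac2{h_*}(n+\nu).$$
Put $S(\tau)=\sqrt{4K(1+|\nabla\tau|^2)+(\Delta\tau)^2}$. For $\tau=\tau_{r,T}$, decompose $T=-\nabla\tau+c\,n+s\,\nu$. Then $c^2=1+|\nabla\tau|^2+s^2$ and $\Delta\tau=h_*s$, so $S=h_*c$. Also $\tau=2(c-s)/h_*$. Hence
$$S(\tau)=\Delta\tau+2K\tau\quad\text{at }\tau=\tau_{r,T}.\tag{5}$$

*Step 2: the comparison.* Let $F_r^*$ be the functional of the data of $X_r^*$. For any $\tau$, the terms $\int\hat H$ in $F_r$ and $F_r^*$ agree, so
$$F_r(\tau)-F_r^*(\tau)=\int\big[\Phi(h_*)-\Phi(h_r)-\tau\operatorname{div}(\alpha_r-\alpha_*)\big].$$
By (1) and the definition of $\mu$,
$$\Phi(h_*)-\Phi(h_r)=\int_0^w\sqrt{4Ke^{-2z}(1+|\nabla\tau|^2)+(\Delta\tau)^2}\,dz,$$
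$$\operatorname{div}(\alpha_r-\alpha_*)=K(1-e^{-2w})-\mu+\Delta w.$$
Integrating $\tau\Delta w$ by parts and expanding in $w$ gives
$$F_r(\tau)=F_r^*(\tau)+\int\Big[\mu\tau+w\,(S-\Delta\tau-2K\tau)+2Kw^2\Big(\tau-\frac{1+|\nabla\tau|^2}S\Big)+O(w^3)\Big].\tag{6}$$
The last term is $w^3$ times a smooth function of $w,K,\tau,|\nabla\tau|^2$ and $\Delta\tau$.

By (5), the coefficient of $w$ vanishes at $\tau_{r,T}$. At $r=0$ and $\tau=t$ we have
$$\Delta t=2a^0-2t,\qquad S=2a^0,\qquad1+|\nabla t|^2=t(2a^0-t).$$
So there the coefficient of $w^2$ is $t^2/a^0$, and the derivative of the coefficient of $w$ in the direction $u$ is
$$\frac{4\nabla t\cdot\nabla u+\Delta t\,\Delta u}{2a^0}-\Delta u-2u=-\frac{\mathcal Lu}{a^0}.$$

*Step 3: the Hessian.* By (F2), $F_r^*$ and its gradient vanish at $\tau_{r,T}$. At $r=0$ we have $F_0^*=F_0$, and we claim that
$$\mathcal E_0'(t)=\frac P{2a^0}.\tag{7}$$
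Both sides are symmetric, so it suffices to test on smooth functions $v$. Up to $O(\varepsilon^2)$, the surface $(1+\varepsilon v,x)$ in $\mathbb R^{3,1}$ has $\sigma=\tilde\sigma$, $h=2$, and
$$\nu=(-\tfrac\varepsilon2\Delta v,\;x),\qquad n=(1,\;\varepsilon\nabla v-\tfrac\varepsilon2(\Delta v)x),\qquad\alpha=\tfrac\varepsilon2\,d(\Delta+2)v.$$
By (F2), its time function $t+\varepsilon a^0v$ solves the optimal embedding equation for its data. Differentiating that equation in $\varepsilon$, using (F1), gives $a^0\mathcal E_0'(t)v-\frac12Pv=0$. This is (7).

Taylor's formula in (6) now gives (3). Differentiating (6) in $\tau$ gives (4) at $u=0$, and (7) supplies the term linear in $u$. ∎

## 4. The mass aspect of $\Sigma_r$

Write $\operatorname{av}=\frac1{4\pi}\int_{S^2}$. The average of a product of $2$, $4$ or $6$ coordinates $x^i$ is the sum over all pairings of products of Kronecker deltas, divided by $3$, $15$ or $105$ respectively. Odd products have average zero. Our curvature sign is such that $R_{1212}>0$ on a round sphere. Put $\rho=D(x,x)$, a spherical harmonic of degree 2.

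**Proposition 2.** In general $\mu=O(1)$, and
$$\operatorname{av}(\mu t)=\tfrac13G(e_0,T)+O(r).\tag{8}$$
In vacuum $\mu=O(r^2)$, and
$$\operatorname{av}(\mu t)=\tfrac{r^2}{45}\,Q(e_0,e_0,e_0,T)+O(r^3),\qquad\omega=-\tfrac12\rho.\tag{9}$$

*Proof.* We use the unscaled surfaces, with $L=\partial_r$, and regard all tensors as $r$-dependent tensors on $S^2$. Thus $\partial_r\sigma=2\chi$. Let $\hat\chi$ be the trace-free part of $\chi$, viewed as an endomorphism.

*Step 1: the transport equation.* The standard constraint equations on an affinely parametrized null hypersurface are [10, 15]
$$\begin{aligned}\partial_r\theta&=-\tfrac12\theta^2-|\hat\chi|^2-G(L,L),\\(\partial_r+\theta)\zeta&=\operatorname{div}\hat\chi-\tfrac12d\theta-G(L,\cdot),\\(\partial_r+\theta)\underline\theta&=-2K-2\operatorname{div}\zeta+2|\zeta|^2+G(L,\underline L).\end{aligned}$$
The variation formulas for curvature and divergence under $\partial_r\sigma=2\chi$ are
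$$(\partial_r+\theta)K=\operatorname{div}(\operatorname{div}\hat\chi-\tfrac12d\theta),\qquad(\partial_r+\theta)\operatorname{div}\zeta=\operatorname{div}(\partial_r\zeta-2\hat\chi\zeta).$$
Subtracting them and using the equation for $\zeta$ gives
$$(\partial_r+\theta)(K-\operatorname{div}\zeta)=\operatorname{div}\big(\theta\zeta+2\hat\chi\zeta+G(L,\cdot)\big).$$
By (2), $\mu=m-\Delta\log\theta$, where $m=K+\frac14\theta\underline\theta-\operatorname{div}\zeta$. The equations for $\theta$ and $\underline\theta$ now yield
$$\begin{aligned}(\partial_r+\tfrac32\theta)m={}&\operatorname{div}G(L,\cdot)-\tfrac14\underline\theta\,G(L,L)+\tfrac14\theta\,G(L,\underline L)\\&+2\operatorname{div}(\hat\chi\zeta)-\tfrac14\underline\theta|\hat\chi|^2+\tfrac12\theta|\zeta|^2+\zeta\cdot d\theta.\end{aligned}\tag{10}$$

The rescaling in §3 shows that $\theta-2/r$, $\underline\theta+2/r$ and $\hat\chi$ are $O(r)$, that $\zeta=O(r^2)$, and that $m=O(1)$. Every integration below uses the following rule, valid for bounded $y$, $j>0$ and $k\ge0$:
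$$\Big(\partial_r+\frac jr+O(r)\Big)y=c\,r^{k-1}+O(r^k)\quad\Longrightarrow\quad y=\frac{c\,r^k}{j+k}+O(r^{k+1}).$$
Operators and norms applied to $r$-independent coefficients are those of $\tilde\sigma$.

*Step 2: matter.* Put $\gamma=G_p(\ell,\ell)$. The equation for $\theta$ gives $\theta=\frac2r-\frac r3\gamma+O(r^2)$, so $\Delta\log\theta=-\frac16\Delta\gamma+O(r)$.

Since $G(L,\cdot)=\frac r2d\gamma+O(r^2)$ and $L+\underline L\to2e_0$, the right side of (10) is $\frac1r[\frac12\Delta\gamma+G(e_0,\ell)]+O(1)$. Integrating for $m$ and subtracting $\Delta\log\theta$ gives
$$\mu=\tfrac13\big[\Delta\gamma+G(e_0,\ell)\big]+O(r).$$
Finally,
$$\operatorname{av}(t\Delta\gamma)=2\operatorname{av}(\gamma\,a\cdot x)=\tfrac43G_{0i}a^i,\qquad\operatorname{av}\big(t\,G(e_0,\ell)\big)=G_{00}a^0-\tfrac13G_{0i}a^i.$$
This proves (8).

*Step 3: algebra of the Weyl tensor.* Let $b,c,d$ label an orthonormal frame $\epsilon_1,\epsilon_2$ of $T_xS^2$. Put $A_{bc}=W_{b\ell c\ell}$ and $B_b=W_{b\ell0\ell}$, and note that $\rho=W_{0\ell0\ell}$. Since $W$ is trace-free,
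$$\sum_dW_{dydz}=W_{\ell y0z}+W_{0y\ell z}-W_{\ell y\ell z}$$
for all vectors $y,z$. In particular $\operatorname{tr}A=0$, $\sum_dW_{dcd\ell}=-B_c$ and $\sum_dW_{d\ell d0}=-\rho$. In two dimensions $W_{bdc\ell}$ is determined by its trace, and $\sum_dW_{dbdc}$ is a multiple of $\delta_{bc}$. Therefore
$$W_{bdc\ell}=\delta_{dc}B_b-\delta_{bc}B_d,\qquad W_{b\ell c0}+W_{c\ell b0}=A_{bc}-\rho\,\delta_{bc}.$$
At the centre of a normal frame, $\partial_d\ell=\epsilon_d$ and $\partial_d\epsilon_b=\delta_{db}(e_0-\ell)$. Differentiating $A$ and $B$ then gives two identities, which also appear in [1]:
$$\nabla_dA_{bc}=2(\delta_{db}B_c+\delta_{dc}B_b-\delta_{bc}B_d),\qquad\nabla_bB_c+\nabla_cB_b=3\rho\,\delta_{bc}-A_{bc}.\tag{11}$$
With $q=|A|^2$, they imply $dq=8AB$ and
$$\operatorname{div}A=4B,\qquad\operatorname{div}B=3\rho,\qquad\tfrac18\Delta q=\operatorname{div}(AB)=4|B|^2-\tfrac12q.\tag{12}$$

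*Step 4: vacuum.* In normal coordinates, $\sigma=r^2(\tilde\sigma-\frac{r^2}3A+O(r^3))$, so $\hat\chi=-\frac r3A+O(r^2)$. The equations for $\theta$ and $\zeta$ give
$$\theta=\frac2r-\frac{r^3}{45}q+O(r^4),\qquad\zeta=-\frac{r^2}3B+O(r^3).$$
The right side of (10) is now quadratic in small quantities, so these leading terms suffice. It equals
$$r\big[\tfrac29\operatorname{div}(AB)+\tfrac1{18}q+\tfrac19|B|^2\big]+O(r^2).$$
Integrate for $m$, subtract $\Delta\log\theta=-\frac{r^2}{90}\Delta q+O(r^3)$, and use (12):
$$\mu=\frac{r^2}{90}\big[4\operatorname{div}(AB)+q+2|B|^2+\Delta q\big]+O(r^3)=\frac{r^2}{288}(5\Delta+4)q+O(r^3).$$
The definition of $Q$ gives $Q(\ell,\ell,\ell,\ell)=2q$. Since $Q$ is symmetric and trace-free,
$$\operatorname{av}q=\tfrac12\big(1+2+\tfrac15\big)Q_{0000}=\tfrac85Q_{0000},\qquad\operatorname{av}(qx^i)=\tfrac12\big(\tfrac43+\tfrac45\big)Q_{000i}=\tfrac{16}{15}Q_{000i}.$$
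Also $(5\Delta+4)t=4a^0+6\,a\cdot x$. Hence
$$\operatorname{av}(\mu t)=\frac{r^2}{288}\cdot\frac{32}5\,Q(e_0,e_0,e_0,T)+O(r^3),$$
which is the first formula in (9). The second follows from $K=r^{-2}+O(1)$ and
$$K(1-e^{-2w})=K-\tfrac14h^2=m+\operatorname{div}\zeta=-\rho+O(r).\qquad∎$$

## 5. The limits

From now on, time functions are rescaled by $1/r$ and taken modulo constants.

### Proof of Theorem A(1)

By (3) and (8),
$$\tau=\tau_{r,T(r)}+O(r^2),\quad T(r)\to T\quad\Longrightarrow\quad r^{-3}E\to\tfrac16G(e_0,T)=\tfrac{4\pi}3\mathcal T(e_0,T).\tag{13}$$
By (F3), $X_r/r=x+O(r^2)$ up to a rigid motion that tends to the identity. Absorb its rotation into the observer. Then (13) applies. ∎

### Completing the square in vacuum

Put $f=\rho t$. It splits into spherical harmonics of degrees 1, 2 and 3:
$$f=f_1+f_2+f_3,\qquad f_1=-\tfrac25D(a,x),\qquad f_2=a^0\rho,\qquad f_1+f_3=-\rho\,a\cdot x.$$
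The eigenvalues of $P$ in these degrees are $0$, $24$ and $120$. Using $2\nabla\rho\cdot\nabla t=\Delta f+6f-\rho\Delta t$ and $\Delta t=2a^0-2t$, we find
$$\mathcal L^\dagger\rho=\Delta f+2\operatorname{div}(\rho\nabla t)+2a^0\rho=2(\Delta+2)f+4f_2=-4f_2-20f_3=-\tfrac16Pf.$$
Take $u=r^2v$ and $\omega=-\rho/2$. The average of the bracket in (3) is $r^4/4$ times
$$\operatorname{av}\big(f^2-\tfrac13vPf+vPv\big)=\operatorname{av}\big(f^2-\tfrac1{36}fPf\big)+\operatorname{av}\big[(v-\tfrac16f)P(v-\tfrac16f)\big].$$
The pairing rule gives
$$\operatorname{av}f_1^2=\tfrac4{75}|Da|^2,\qquad\operatorname{av}f_2^2=\tfrac2{15}(a^0)^2|D|^2,\qquad\operatorname{av}(f_1^2+f_3^2)=\tfrac1{105}\big(2|a|^2|D|^2+8|Da|^2\big).$$
Since $(a^0)^2-|a|^2=1$,
$$\operatorname{av}\big(f^2-\tfrac1{36}fPf\big)=\operatorname{av}\big(\tfrac{10}3f_1^2+\tfrac13f_2^2-\tfrac73(f_1^2+f_3^2)\big)=\tfrac2{45}|D|^2.$$

We combine this with (3), (4) and (9). Whenever
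$$\tau=\tau_{r,T(r)}+r^2v+O(r^3),\qquad T(r)=T+O(r),\tag{14}$$
we obtain
$$\lim_{r\to0}r^{-5}E=e(T)+\frac1{8a^0}\operatorname{av}\big[(v-\tfrac16f)P(v-\tfrac16f)\big],\tag{15}$$
$$\mathcal E_r(\tau)=\frac{r^2}{2a^0}P(v-\tfrac16f)+O(r^3).\tag{16}$$
So the limit is at least $e(T)$. Equality holds exactly when the leading order term of the optimal embedding equation is satisfied.

### Proof of Theorem B(1)

Put $\phi=-\frac13\rho+\frac1{6a^0}f_3$. Let $Y_r$ be the embedding of $\sigma_r+r^4d\phi^2$ given by (F3). Then $X_r(T)=r(r^2\phi,Y_r)$ is an isometric embedding of $\Sigma_r$, and $(X_r(T),T)\in\mathcal P$.

Both $Y_r$ and the spatial part of $X_r^*$ have the form $x+r^2Z+O(r^3)$, where $2\,dx\cdot dZ=-\frac13A$. By (11), one solution is $Z=\frac13B-\frac12\rho x$. The sphere is infinitesimally rigid, so any other solution differs from it by $c+c'\times x$, with $c,c'$ constant. After a rigid motion, therefore,
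$$X_r(T)=\big(r^3\phi,\ rx+r^3(\tfrac13B-\tfrac12\rho x)\big)+O(r^4).\tag{17}$$
Since $X_r^*$ is null, its time component is $1+r^2x\cdot Z+O(r^3)$, with $x\cdot Z=-\frac12\rho+c\cdot x$. So the time function of $X_r(T)$ has the form (14), and modulo $\ker P$,
$$v=a^0(\phi+\tfrac12\rho)=\tfrac16(f_2+f_3).$$
Thus $P(v-\frac16f)=0$, and (15) and (16) finish the proof. ∎

*Remark on conventions.* The body of [1] writes observers as $(a^0,-a)$. It computes the curvature and the physical form $\alpha$ with signs opposite to ours. Reversing $\alpha$ amounts to $\tau\mapsto-\tau$, that is, to $(X^0,a)\mapsto(-X^0,-a)$. With this translation, (17) is the embedding of [1, Lemmas 6.1 and 6.3].

### Proof of Theorem B(2)

A family in $\mathcal P$ with $T(0)=T$ has time function $t+ru_1+r^2u_2+O(r^3)$. There are two cases.

- If $Pu_1\ne0$, then (3) gives $F_r=\frac{r^2}{4a^0}\int_{S^2}u_1Pu_1+O(r^3)$. Hence $r^{-5}E\to+\infty$.
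- If $Pu_1=0$, then $u_1=-a'\cdot x$ modulo constants, for some vector $a'$. Then (14) holds with the observer whose spatial part is $a+ra'$. By (15), the limit exists and is at least $e(T)$.

Together with B(1), this shows that the infimum over $\mathcal P$ equals $\inf e$.

Now write
$$90\,e=\kappa(a^0)+Q_{000i}a^i,\qquad\kappa(s)=Q_{0000}\,s+\frac{|D|^2}{2s}.$$
We have $Q_{0000}=|D|^2+\frac12\sum W_{0ijk}^2\ge|D|^2$, and the timelike hypothesis says that $Q_{0000}>|(Q_{000i})|$. Hence $e\to\infty$ as $|a|\to\infty$. Also $\kappa'>0$ and $\kappa''\ge0$ on $[1,\infty)$. The function $a^0=\sqrt{1+|a|^2}$ has positive definite Hessian in $a$, and therefore so does $e$. Thus $e$ has a unique minimizer, and it is nondegenerate. ∎

## 6. Exact local minimizers

We prove A(2) and B(3) together. In the first case put $k=2$ and $\bar e(T)=\frac{4\pi}3\mathcal T(e_0,T)$. This function has a nondegenerate minimum on $\mathbb H^3$, with value $\frac{4\pi}3\sqrt{-\langle V,V\rangle}$. In the second case put $k=4$ and $\bar e=e$. In both cases let $\bar T$ be the minimizer.

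Let $\Pi$ be the $L^2$ projection onto $(\ker P)^\perp$, and let $U=\Pi C^{4,1/2}$. For small $r$, the map $(T,u)\mapsto\tau_{r,T}+u$ is a chart for time functions modulo constants near $(\bar T,0)\in\mathbb H^3\times U$. Indeed, at $r=0$ it is $(a,u)\mapsto-a\cdot x+u$. We minimize first in $u$ and then in $T$.

**Minimizing in $u$.** The map
$$\Psi(r,T,u)=2a^0P^{-1}\Pi\,\mathcal E_r(\tau_{r,T}+u)\in U$$
is smooth. By (4), $\Psi(r,T,0)=O(r^2)$ and $\partial_u\Psi(0,T,0)=I$. The implicit function theorem gives a smooth solution $u(r,T)=O(r^2)$ of $\Psi=0$.

In a fixed neighbourhood of $(0,\bar T,0)$, the operator $\Lambda=\partial_u\Psi-I$ has norm at most $\frac12$ on $U$. For the inner product $(v,v')_P=\int_{S^2}vPv'$, the Hessian of $F_r$ on $U$ is $\frac1{2a^0}((I+\Lambda)v,v')_P$. So $\Lambda$ is symmetric for this product. Following Lax [16], for $|v|_P=1$ and $j$ a power of 2, repeated use of the Cauchy–Schwarz inequality gives
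$$|\Lambda v|_P^{\,j}\le|\Lambda^jv|_P\le C\,2^{-j}\|v\|.$$
Letting $j\to\infty$ shows that $|\Lambda v|_P\le\frac12$. The Hessian is therefore positive, and $u(r,T)$ is the unique minimizer in a fixed ball of $U$.

**Minimizing in $T$.** The function
$$M(r,T)=\tfrac1{8\pi}F_r\big(\tau_{r,T}+u(r,T)\big)$$
is smooth, and $r^{-k}M(r,T)\to\bar e(T)$. With matter this is (13). In vacuum it follows from (15), because $\Psi=0$ and (16) force $P(v-\frac16f)=0$.

Hence $r^{-k}M$ extends smoothly to $r=0$, where it has a nondegenerate minimum at $\bar T$. For small $r$ it has a strict local minimum at a point $T(r)$, which is smooth in $r$ and satisfies $T(0)=\bar T$.

It follows that $\tau_r=\tau_{r,T(r)}+u(r,T(r))$ locally minimizes $F_r$. It solves $\mathcal E_r=0$, so it is smooth by (F3) and Schauder estimates, applied first to $\vartheta$ and then to $\tau_r$. Use (F3) to embed $\sigma_r+d\tau_r^2$ in $T(r)^\perp$ by a map $\hat Y_r$, and set $X_r=r(\hat Y_r+\tau_rT(r))$. The pair $(X_r,T(r))$ locally minimizes the energy of $\Sigma_r$, and $r^{-k-1}E\to\bar e(\bar T)$. ∎

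## Appendix. Smooth dependence in (F3)

This is Nirenberg's openness argument [13]. Write $|\cdot|_k$ for the $C^{k,1/2}$ norm. Let $Y_0$ be a smooth strictly convex embedding with metric $\gamma_0$, curvature $K$, unit normal $\nu$ and second fundamental form $b$. For $Z=V+\varphi\nu$ with $V$ tangent, the linearized equation $2\,dY_0\cdot dZ=s$ reads
$$\mathrm{Lie}_V\gamma_0+2\varphi b=s.$$
It is solvable for every smooth symmetric tensor $s$; see [13] or [14, Ch. 9]. Modulo multiples of the definite form $b$, it is a first-order elliptic system for $V$. So there is a linear solution operator $Z=\mathcal Rs$ with $|V|_k+|\varphi|_{k-1}\le C|s|_{k-1}$.

Apply the linearized Gauss curvature
$$K's=\tfrac12(\operatorname{div}\operatorname{div}s-\Delta\operatorname{tr}s-K\operatorname{tr}s)$$
to the equation. This gives $K'(2\varphi b)=K's-V(K)$, a second-order elliptic equation for $\varphi$. Thus
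$$|\mathcal Rs|_k\le C\big(|s|_{k-1}+|K's|_{k-2}\big).$$
Third derivatives cancel in $K'(dZ\cdot dZ)$, as in the Theorema Egregium. So $\mathcal R$ is a bounded linear map on $C^{k,1/2}$, and $Z\mapsto\mathcal R(dZ\cdot dZ)$ is a bounded quadratic map on $C^{k,1/2}$. The implicit function theorem solves
$$Z=\mathcal R(\gamma-\gamma_0-dZ\cdot dZ)$$
smoothly in $\gamma$ near $\gamma_0$. The embedding $Y_0+Z$ has metric $\gamma$. ∎
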